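# Approximate Memory-Rate Region of Coded Caching with Heterogeneous Files, Caches, and Demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers coded caching with arbitrary file sizes, arbitrary cache sizes, and a separate popularity distribution for each user. For any numbers of users and files, we determine the memory-rate region within a factor of 4. We formulate the cache placement as a linear program (LP) of polynomial size and turn its optimal Lagrange multipliers into an information-theoretic converse bound. Whenever some scheme attains average rate $R$ with cache sizes $\mathbf M$, the uncoded placement given by the LP attains rate at most $4R$ with cache sizes $4\mathbf M$, and at most $20R/\epsilon^2$ with cache sizes $(1+\epsilon)\mathbf M$, for $0<\epsilon\le1$. With no extra memory, the LP is within an absolute constant of the optimum if the users rank the files alike, and it is always within an absolute constant of the best uncoded placement. Finally, we show that uncoded placement does need the extra memory in general: with user-dependent demands, coded placement can reduce the rate by an unbounded factor, even for equal file sizes and equal cache sizes.

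## I. Introduction

Storing content at user devices ahead of time relieves a network during its busy hours. Maddah-Ali and Niesen [1] showed that the stored content can also serve as side information for coded multicasting. When the files have the same size and popularity and the caches have the same size, the resulting memory-rate tradeoff is known within a factor of 2.00884 [2], and uncoded cache placement attains this factor.

Practical systems have none of these symmetries. Files differ in length, devices differ in storage, and users differ in taste. The last of these creates a basic conflict. A user benefits directly from caching its own favorite files, but it can take part in a coded transmission only if it also caches what other users want.

Constant-factor results are available when only one of the popularity [4], the file size [6], and the cache size [7] is nonuniform. When they are nonuniform together, the placement has been optimized numerically [8], [9], without a constant gap to the optimum. The fully heterogeneous problem, which also has user-dependent popularity, has been solved for two users and two files [10]. To our knowledge, no constant-factor characterization is known for general numbers of users and files.

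Our starting point is the approach of Deng and Dong [11] for equal sizes and a common popularity distribution. They write the placement problem as an LP, extract the structure of its solution from the Lagrange multipliers, and use this structure to select the requests in a genie-aided converse. We apply this idea to the fully heterogeneous problem. Here no single popularity order is available, so we let the multipliers determine both the order of the files and the requests that enter the converse.

### A. Contributions

We give an LP with $\mathcal O(KN\log N)$ variables, for $K$ users and $N$ files, whose value is achieved with uncoded placement. We prove that it describes the information-theoretic memory-rate region within a factor of 4 in every coordinate. The factor on the memory can be reduced to $1+\epsilon$ at the price of a factor $20/\epsilon^2$ on the rate (Theorem 1).

We then compare rates at the same cache sizes. The LP is order-optimal among all schemes whenever the users rank the files in the same order (Theorem 2). This covers the average-rate model of [8], [9], with arbitrary file sizes, cache sizes, and common popularity. With no assumption on the rankings, the LP is order-optimal among all schemes with uncoded placement (Theorem 3).

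These two restrictions cannot both be removed. We construct systems with equal file sizes and equal cache sizes in which coded placement outperforms every uncoded placement by a factor $\Omega(\log K)$ (Theorem 4).

### B. Related Works

**Table I.** Comparison with existing results.

| Work | File sizes | Cache sizes | Demands | Result |
|---|---|---|---|---|
| [4] | Equal | Equal | Common popularity | Constant gap |
| [5], [6] | Distinct | Equal | Peak rate | $\mathcal O(\log K)$ gap; constant gap under a restriction on the cache size |
| [7] | Equal | Distinct | Peak rate | Constant gap |
| [8], [9] | Distinct | Distinct | Common popularity | Numerical optimization |
| [13] | Equal | Equal | Symmetric user groups, peak rate | Gap 2 under uncoded placement |
| [10] | Distinct | Distinct | User-dependent | Exact for $K=N=2$ |
| This work | Distinct | Distinct | User-dependent | Region within a factor of 4 for all $K,N$ |

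For a common popularity distribution, the converse bounds in [3], [4] discard requests until the remaining system is uniform. The bound in [11] takes its popularity threshold from the optimized placement. Bounds that also allow distinct file sizes appear in [9] and, under uncoded placement, in [12]. Our converse also discards requests, but it does so separately for each user and file, and the remaining system need not be uniform.

For user-dependent demands and many users, existing guarantees concern structured demand sets, as in [13]. In [14], caching only one's own files of interest is shown to be worse by an unbounded factor than caching other files as well. That comparison is between uncoded placements. Gains from coded placement under unequal cache sizes were found in [15]. We are not aware of an earlier unbounded gain in the shared-link model.

Several of our tools are known. The sequential decoding inequality in Section V is due to [2], [16], and its form for uncoded placement is the acyclic index coding bound used in [17]. Running separate coded caching schemes on layers or groups of files is common [3], [18]. Averaging over shifted geometric classes is standard in approximation algorithms [19]. Caching sums of packets from different files goes back to [1] and is developed in [20].

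### C. Organization and Notations

Section II describes the model and the caching scheme, and Section III formulates the LP and its dual. Section IV states the approximation results. Section V develops the converse, and Section VI shows the gain of coded placement. Section VII concludes the paper.

*Notations:* We write $\mathcal K=\{1,\dots,K\}$, $\mathcal N=\{1,\dots,N\}$, and $(z)^+=\max\{z,0\}$. A set in place of an index denotes summation, as in $\lambda(\mathcal S)=\sum_{k\in\mathcal S}\lambda_k$ and $x(\mathcal S,\mathcal B)=\sum_{k\in\mathcal S}\sum_{n\in\mathcal B}x_{k,n}$. Inequalities between arrays are entrywise. Also, $W_{<n}=(W_1,\dots,W_{n-1})$ and $Z_{\mathcal S}=(Z_k)_{k\in\mathcal S}$.

## II. System Model and Problem Setup

### A. System Model

A server holds independent, uniformly distributed files $W_1,\dots,W_N$, where $W_n$ has $f_nF$ bits. It reaches $K$ users through an error-free shared link. In the placement phase, user $k$ stores a function $Z_k$ of the files with at most $M_kF$ bits. The placement is *uncoded* if each $Z_k$ is a subset of the file bits.

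In the delivery phase, user $k$ requests file $d_k$, where $\Pr[d_k=n]=p_{k,n}$. The requests are independent of each other and of the files. For the demand vector $\mathbf d$, the server sends a message $X_{\mathbf d}$ of $R_{\mathbf d}F$ bits, and user $k$ must recover $W_{d_k}$ from $(X_{\mathbf d},Z_k,\mathbf d)$. The average rate is $\bar R=\mathbb E[R_{\mathbf d}]$.

Let $\mathbf M=[M_1,\dots,M_K]^T$. We denote by $R^*(\mathbf M)$ the infimum of $\bar R$ over all schemes as $F\to\infty$, and by $R^*_{\rm u}(\mathbf M)$ the infimum under uncoded placement. The delivery is unrestricted in both cases. All entropies are divided by $F$, and vanishing rounding terms are omitted. By Fano's inequality, our converse bounds also hold if a vanishing error probability is allowed.

### B. Cache Placement Problem Construction

We use the following consequence of [1, Theorem 1].

**Fact 1.** Consider $b$ files of size $\Delta$ and any number of users, each with cache size $\tau\Delta>0$. There is a scheme with uncoded placement whose rate is at most $b\Delta/\tau$ for every demand.

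Indeed, with $K'$ users and $t=K'\tau/b\le K'$, the rate in [1] is at most $K'\Delta/(1+\lfloor t\rfloor)$. For $\tau>b$, no transmission is needed.

Let $\tau_l=(5/4)^l$ for $l=0,\dots,L$, where $L=\lceil\log_{5/4}N\rceil$. From file $n$ we take disjoint segments: a broadcast segment of size $w_n$, which is always transmitted, and a level-$l$ segment of size $s_{n,l}$ for each $l$. This requires

$$w_n+\sum_l s_{n,l}\le f_n,\quad n\in\mathcal N.\tag{1}$$

User $k$ takes part in level $l$ up to a depth $v_{k,l}$. For each $l$, sort the distinct numbers among $0$, $\{s_{n,l}\}_n$, and $\{v_{k,l}\}_k$. For two consecutive numbers $h<h'$, consider the positions between $h$ and $h'$ in the level-$l$ segments of the files with $s_{n,l}\ge h'$. Apply Fact 1 to these pieces and to the users with $v_{k,l}\ge h'$, with $\Delta=h'-h$ and $\tau=\tau_l$. A user whose requested file has no such piece is given a dummy request.

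Summing over the pairs $(h,h')$, level $l$ uses memory at most $\tau_lv_{k,l}$ at user $k$ and rate at most $\sum_n s_{n,l}/\tau_l$. If user $k$ requests file $n$, it obtains a prefix of size $\min\{s_{n,l},v_{k,l}\}$ of the level-$l$ segment.

Of the remaining part of file $n$, user $k$ caches an amount up to $m_{k,n}$ directly. It receives the rest, of size at most $y_{k,n}$, by unicast on request. Thus we require

$$m_{k,n}+y_{k,n}+w_n+\sum_l\min\{s_{n,l},v_{k,l}\}\ge f_n,\quad k\in\mathcal K,\ n\in\mathcal N,\tag{2}$$

$$\sum_n m_{k,n}+\sum_l\tau_lv_{k,l}\le M_k,\quad k\in\mathcal K.\tag{3}$$

The placement is uncoded, and for every demand

$$R_{\mathbf d}\le\sum_k y_{k,d_k}+\sum_n w_n+\sum_{n,l}\frac{s_{n,l}}{\tau_l}.\tag{4}$$

## III. Cache Placement Optimization Formulation

Minimizing the average of (4) gives

$$\textbf{P0}:\quad\min_{m,y,w,s,v\,\ge0}\ \sum_{k,n}p_{k,n}y_{k,n}+\sum_nw_n+\sum_{n,l}\frac{s_{n,l}}{\tau_l}\qquad\text{s.t. (1), (2), (3).}$$

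With one auxiliary variable for each minimum in (2), **P0** is an LP. Its value $R_{\rm LP}(\mathbf M)$ satisfies

$$R^*(\mathbf M)\le R^*_{\rm u}(\mathbf M)\le R_{\rm LP}(\mathbf M).\tag{5}$$

### A. Problem Reformulation

Let $\nu_n$, $x_{k,n}$, and $\lambda_k$ be the multipliers for (1), (2), and (3), respectively. Consider

$$\textbf{P1}:\quad\max_{x,\nu,\lambda\,\ge0}\ \sum_n\big(x(\mathcal K,n)-\nu_n\big)f_n-\sum_k\lambda_kM_k$$

subject to

$$x_{k,n}\le\min\{p_{k,n},\lambda_k\},\qquad x(\mathcal K,n)\le1+\nu_n,\tag{6}$$

$$x(\mathcal S,\mathcal B)\le\nu(\mathcal B)+|\mathcal B|/\tau_l+\tau_l\lambda(\mathcal S),\tag{7}$$

for all $k,n,l$ and all $\mathcal S\subseteq\mathcal K$, $\mathcal B\subseteq\mathcal N$.

**Definition 1.** A nonnegative triple $(x,\nu,\lambda)$ is *$\rho$-spread* if

$$x(\mathcal S,\mathcal B)\le\nu(\mathcal B)+\rho|\mathcal B|/\tau+\tau\lambda(\mathcal S)\tag{8}$$

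for all $\mathcal S$, $\mathcal B$, and $\tau>0$. Equivalently, $x(\mathcal S,\mathcal B)\le\nu(\mathcal B)+2\sqrt{\rho|\mathcal B|\lambda(\mathcal S)}$ for all $\mathcal S,\mathcal B$.

**Lemma 1.** The value of **P1** is $R_{\rm LP}(\mathbf M)$. Every feasible point of **P1** is $\rho_0$-spread, where $\rho_0=81/80$.

*Proof:* In the Lagrangian of **P0**, the constant term is the objective of **P1**. The coefficients of $y$, $m$, and $w$ are nonnegative exactly when (6) holds. With $\mathcal S_h=\{k:v_{k,l}>h\}$ and $\mathcal B_h=\{n:s_{n,l}>h\}$, the terms of level $l$ add up to

$$\int_0^\infty\Big(\nu(\mathcal B_h)+|\mathcal B_h|/\tau_l+\tau_l\lambda(\mathcal S_h)-x(\mathcal S_h,\mathcal B_h)\Big)\,dh.$$

The infimum of this expression is $0$ if (7) holds and $-\infty$ otherwise. The first claim follows from LP duality.

For $\tau\le1$ or $\tau\ge N$, (8) follows from (6). Otherwise, $\tau=(1-t)\tau_l+t\tau_{l+1}$ for some $l$ and $t\in[0,1]$. Take the same convex combination of (7) at levels $l$ and $l+1$. The coefficient of $|\mathcal B|$ is $(1-t/5)(1+t/4)/\tau\le\rho_0/\tau$. ∎

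Let $R_0(\mathbf M)$ be the value of **P0** without constraint (1). By the same proof, it is the value of **P1** with $\nu=0$.

**Lemma 2.** $R_{\rm LP}(\mathbf M)\le6R_0(\mathbf M)$.

*Proof:* See Appendix A. ∎

## IV. The Approximate Memory-Rate Region

Our main result compares **P0** with all caching schemes, including those with coded placement.

**Theorem 1.** For any $K$, $N$, file sizes $\{f_n\}$, popularities $\{p_{k,n}\}$, and cache sizes $\mathbf M$,

$$\tfrac14R_{\rm LP}(4\mathbf M)\le R^*(\mathbf M)\le R_{\rm LP}(\mathbf M).\tag{9}$$

Moreover, for any $0<\epsilon\le1$,

$$R_{\rm LP}\big((1+\epsilon)\mathbf M\big)\le\frac{20}{\epsilon^2}R^*(\mathbf M).\tag{10}$$

*Proof:* The upper bound in (9) is (5). For the other inequalities, see Section V. ∎

Let $\mathcal R^*=\{(R,\mathbf M):R\ge R^*(\mathbf M)\}$ be the memory-rate region, and define $\mathcal R_{\rm LP}$ likewise. Then (9) states that $4\mathcal R^*\subseteq\mathcal R_{\rm LP}\subseteq\mathcal R^*$. We next give two cases in which the memory need not be scaled.

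### A. Common File Ranking

**Theorem 2.** Suppose that the files can be labeled so that $p_{k,1}\ge\dots\ge p_{k,N}$ for every user $k$. Then, for any file sizes and cache sizes,

$$R^*(\mathbf M)\le R_{\rm LP}(\mathbf M)\le18000\,R^*(\mathbf M).$$

*Proof:* See Appendix C. ∎

The hypothesis holds for any common popularity distribution. It also holds for Zipf distributions with user-dependent exponents and for uniform demands on nested sets of files. No relation between size and popularity is assumed.

### B. Uncoded Cache Placement

**Theorem 3.** For any file sizes, popularities, and cache sizes, $R_0(\mathbf M)\le277R^*_{\rm u}(\mathbf M)$. Consequently,

$$R^*_{\rm u}(\mathbf M)\le R_{\rm LP}(\mathbf M)\le1662\,R^*_{\rm u}(\mathbf M).$$

*Proof:* See Appendix D for the first claim. The second follows from (5) and Lemma 2. ∎

**Remark 1.** The constants in Theorems 2 and 3 are not optimized, and much smaller ones are known in the special cases treated in [2], [4], [7], [13]. The content of these theorems is that the gap stays bounded when the sources of heterogeneity are combined.

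### C. Peak Rate

Suppose instead that each user may request any file from its own nonempty demand set, and that the cost is $\max_{\mathbf d}R_{\mathbf d}$.

**Corollary 1.** Theorems 1 and 3 hold for the peak rate if $\sum_np_{k,n}y_{k,n}$ in **P0** is replaced by the maximum of $y_{k,n}$ over the demand set of user $k$.

*Proof:* Achievability follows from (4). The variables of **P0**, with or without (1), may be restricted to a compact convex set, and the objective is affine in these variables and affine in $p$. By the minimax theorem, at any given cache sizes the modified LP has the same value as the original LP for some $p$ supported on the demand sets. The peak rate of any scheme is at least its average rate under this $p$. ∎

### D. Discussion on the Placement Structure

The multiplier $\lambda_k$ acts as a popularity threshold for user $k$. By complementary slackness and (6), $m_{k,n}>0$ implies $p_{k,n}\ge\lambda_k$, while $y_{k,n}>0$ implies $p_{k,n}\le\lambda_k$. Thus each user caches directly only files at or above its threshold, and receives unicasts only for files at or below it. The shared segments may serve files on either side.

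The multipliers also assign to each file an *effective popularity*

$$b_n=\big(x(\mathcal K,n)-\nu_n\big)^+\in[0,1].\tag{11}$$

Sorting by $b_n$ gives one order of the files even when the users disagree. This order takes the place of the popularity order of [11] in the converse.

## V. Converse Bound

Fix an array $0\le q\le p$. After the demands are drawn, mark each user $k$ independently with probability $q_{k,d_k}/p_{k,d_k}$. We say that a marked user $k$ *marks* file $d_k$. Thus user $k$ marks file $n$ with probability $q_{k,n}$, independently of the other users. Only marked requests are used in the bound.

**Proposition 1.** Fix any labeling of the files and any $0\le q\le p$. Let $\sigma_n=q(\mathcal K,n)$ and $A_{k,n}=\sum_{i<n}q_{k,i}$. For each $k$, let $n_k\ge0$ be any index such that $q_{k,n}=0$ for all $n\le n_k$. Every scheme satisfies

$$\bar R\ge\sum_n(1-e^{-\sigma_n})f_n-\sum_k\Big(\max_nq_{k,n}+\max_n\sigma_nA_{k,n}\Big)H(Z_k\mid W_{\le n_k}).\tag{12}$$

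In particular, the entropies in (12) may be replaced by $M_k$.

*Proof:* All information quantities below are evaluated for a fixed outcome of the demands and marks. For any random variable $Y$, any $n_0\ge0$, and any user sets $\mathcal V_1\subseteq\mathcal V_2\subseteq\cdots$, we have

$$\sum_{n>n_0}I(Y;W_n\mid W_{<n},Z_{\mathcal V_n})\le H(Y\mid W_{\le n_0}).\tag{13}$$

This holds because term $n$ is at most $H(Y\mid W_{<n},Z_{\mathcal V_n})-H(Y\mid W_{\le n},Z_{\mathcal V_{n+1}})$, and these differences telescope.

Let $\mathcal S_n$ be the set of users that mark a file with index below $n$. If file $n$ is marked, let $\mathcal V_n$ consist of $\mathcal S_n$ and one user that marks $n$. Otherwise, let $\mathcal V_n=\mathcal S_n$. Applying (13) to $Y=X_{\mathbf d}$ and using decodability gives

$$R_{\mathbf d}\ge\sum_{n\ \rm marked}H(W_n\mid W_{<n},Z_{\mathcal V_n}).\tag{14}$$

Since the files are independent, it follows that

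$$R_{\mathbf d}\ge\sum_{n\ \rm marked}f_n-\sum_{k,n}\mathbf 1[k\text{ marks }n]\,I(W_n;Z_{\mathcal S_n\cup\{k\}}\mid W_{<n}).$$

File $n$ is marked with probability $1-\prod_k(1-q_{k,n})\ge1-e^{-\sigma_n}$. The set $\mathcal S_n\cup\{k\}$ does not depend on the mark of user $k$, so the indicator may be replaced by $q_{k,n}$ when taking expectations.

Let $\mathcal S_n^j=\mathcal S_n\cap\{1,\dots,j-1\}$. By the chain rule, the last mutual information equals

$$I(W_n;Z_k\mid W_{<n},Z_{\mathcal S_n})+\sum_j\mathbf 1[j\in\mathcal S_n]\,I(W_n;Z_j\mid W_{<n},Z_{\mathcal S_n^j}).$$

The event $j\in\mathcal S_n$ has probability $A_{j,n}$ and is independent of $\mathcal S_n^j$. Hence the expected subtracted term is

$$\sum_{k,n}q_{k,n}\,\mathbb E\,I(W_n;Z_k\mid W_{<n},Z_{\mathcal S_n})+\sum_{j,n}\sigma_nA_{j,n}\,\mathbb E\,I(W_n;Z_j\mid W_{<n},Z_{\mathcal S_n^j}).$$

The coefficients for user $k$ vanish when $n\le n_k$, and both $\mathcal S_n$ and $\mathcal S_n^j$ grow with $n$. Bounding each coefficient by its maximum over $n$ and applying (13) to each cache proves (12). ∎

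To use Proposition 1, we need $\sigma_nA_{k,n}$ to be small relative to $\lambda_k$. The next lemma extracts such an array $q$ from the multipliers.

**Lemma 3.** Let $(x,\nu,\lambda)$ be $\rho$-spread, and suppose that the numbers $b_n=(x(\mathcal K,n)-\nu_n)^+$ satisfy $1\ge b_1\ge\dots\ge b_N$. Let $0<a\le1/e$, $g=-\ln(1-a)$, $\gamma>g$, and

$$\mu=\frac{(e-1)\rho\,a\gamma^2}{\gamma-g}.$$

Then there is an array $0\le q\le\gamma x$ such that $1-e^{-\sigma_n}=ab_n$ and $\sigma_nA_{k,n}\le\mu\lambda_k$ for all $k,n$.

*Proof:* See Appendix B. ∎

*Proof of Theorem 1:* For $c\ge1$, let $(x,\nu,\lambda)$ be optimal for **P1** with cache sizes $c\mathbf M$. Label the files by nonincreasing effective popularity (11), and apply Lemma 3 with $\rho=\rho_0$ and $\gamma\le1$. By (6), $q\le p$ and $q_{k,n}\le\gamma\lambda_k$. If $\gamma+\mu\le ac$, Proposition 1 and Lemma 1 give

$$R^*(\mathbf M)\ge a\Big(\sum_nb_nf_n-c\sum_k\lambda_kM_k\Big)\ge aR_{\rm LP}(c\mathbf M).$$

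It remains to choose the parameters. Note that $(e-1)\rho_0<7/4$.

For (9), take $c=4$, $a=1/4$, and $\gamma=4/9$. Then $g<0.2877$ and $\mu<0.552$, so $\gamma+\mu<1=ac$.

For (10), take $c=1+\epsilon$, $a=\epsilon^2/20$, and $\gamma=(1+\epsilon/2)a$. Since $g\le a+a^2$, we have $\gamma-g\ge0.45a\epsilon$. Therefore

$$\frac\mu a\le\frac{(7/4)(9/4)a}{0.45\,\epsilon}<\frac\epsilon2,$$

and again $\gamma+\mu\le ac$. ∎

## VI. The Gain of Coded Cache Placement

We now show that no scheme with uncoded placement is order-optimal for all systems at the same cache sizes.

**Theorem 4.** For every integer $J\ge1$, there is a system with $K=(4^J-1)/3$ users, files of unit size, and equal cache sizes, in which each user requests uniformly from its own demand set, such that

$$R^*(\mathbf M)\le\frac1J\qquad\text{and}\qquad R^*_{\rm u}(\mathbf M)\ge\frac1{1108}.$$

*Proof:* Every cache has size $M=J4^J$, and there are $M$ *shared* files. For each $i=1,\dots,J$, partition the shared files into $2^{J-i}$ groups of size $g_i=J2^{J+i}$. Assign $2^{J-i}$ new users, said to be of type $i$, to each of these groups. The demand set of a type-$i$ user $k$ consists of its group $\mathcal G_k$ and of $M+\delta_i-g_i$ *private* files that no other user requests, where $\delta_i=4^i/2$. It has $M+\delta_i\le2M$ files.

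*1) Coded placement.* Split each shared file $n$ into equal packets $W_n^{k,n'}$, one for each pair $(k,n')$ with $n,n'\in\mathcal G_k$. There are $\sum_i2^{J-i}g_i=JM$ such pairs. User $k$ stores

- all its private files;
- the packets $W_n^{j,n'}$ with $n\in\mathcal G_k$ and $j\ne k$;
- the sum $W_n^{k,n'}\oplus W_{n'}^{k,n}$ for each unordered pair of distinct files $n,n'\in\mathcal G_k$.

Compared with storing its whole demand set, a type-$i$ user saves $g_i(g_i+1)/2$ packets. Their total size is at least $g_i^2/(2JM)=\delta_i$, so the cache constraint holds.

For each shared file $n$, the server sends

$$X_n=\bigoplus_{k:\ n,d_k\in\mathcal G_k}W_n^{k,d_k}.$$

The rate is at most $M/(JM)=1/J$. Suppose that user $k$ requests a shared file. For each $n\in\mathcal G_k$, it knows all the other terms of $X_n$ and obtains $W_n^{k,d_k}$. This gives $W_{d_k}^{k,d_k}$ directly, and it gives $W_{d_k}^{k,n}$ for $n\ne d_k$ through the stored sums. These are all the packets it lacks.

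*2) Uncoded placement.* Set $\nu=0$ and $\lambda_k=1/(2M)$. Set $x_{k,n}=1/(2M)$ on the demand set of user $k$ and $x_{k,n}=0$ elsewhere. The type-$i$ users together contribute $1/(2g_i)$ to $x(\mathcal K,n)$ for each shared file $n$. Hence (6) holds.

We check that $x(\mathcal S,\mathcal B)\le|\mathcal B|/\tau+\tau\lambda(\mathcal S)$ for all $\tau>0$. For $\tau\ge2M$, this follows from $x(k,\mathcal N)\le2M\lambda_k$. For $\tau<2M$, a user with $g_i\le\tau$ contributes at most $\tau\lambda_k$ on the shared files. The remaining entries contribute at most $\sum_{i:g_i>\tau}1/(2g_i)\le1/\tau$ to each shared file, and $1/(2M)\le1/\tau$ to each private file.

The point is therefore feasible for **P1**, and

$$R_0(\mathbf M)\ge\sum_{i=1}^J4^{J-i}\frac{\delta_i}{2M}=\frac14.$$

Theorem 3 completes the proof. ∎

**Remark 2.** The stored sums convert a request for one file into a request for one packet of every file in the user's group. Two users can then share a transmission whenever their groups overlap, even if neither is interested in the file requested by the other.

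## VII. Conclusion

We showed that one LP determines the memory-rate region of fully heterogeneous coded caching within a factor of 4. Its primal solution gives an uncoded placement, and its multipliers select the requests and the file order for the converse. At the same cache sizes, the LP is order-optimal under a common file ranking, and it is always order-optimal among uncoded placements. For general rankings, coded placement can be better by an unbounded factor.

One case is not resolved here: a constant-factor expression for $R^*(\mathbf M)$ with general rankings and no memory slack at all. By Theorem 4, a scheme attaining such an expression must use coded placement. Reducing the constants and allowing correlated requests also remain open.

## Appendix A: Proof of Lemma 2

Take a solution of (2) and (3) with objective value $R_0(\mathbf M)$, and regard variables with level above $L$ as zero. Keep $m$ and $y$, and define

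$$w'_n=w_n+\sum_{l<8}s_{n,l},\qquad s'_{n,l}=s_{n,l+8},\qquad v'_{k,l}=\sum_{i\ge l+8}v_{k,i}.$$

The objective grows by a factor of at most $(5/4)^8<6$. Since $\sum_{l\le i-8}\tau_l\le5\tau_{i-8}\le\tau_i$ for $i\ge8$, constraint (3) still holds.

For each $n$, go through $w'_n,s'_{n,0},s'_{n,1},\dots$ in this order and truncate the sequence once its sum reaches $f_n$. Call the result $w''_n,s''_{n,l}$. Now (1) holds. To verify (2), it suffices to show that

$$w''_n+\sum_l\min\{s''_{n,l},v'_{k,l}\}\ge\min\Big\{f_n,\ w_n+\sum_l\min\{s_{n,l},v_{k,l}\}\Big\}.$$

If $v'_{k,l}\ge s''_{n,l}$ for all $l$, the left side equals $\min\{f_n,w_n+\sum_ls_{n,l}\}$, which is enough. Otherwise, let $l$ be the first level with $v'_{k,l}<s''_{n,l}$. Since $s''_{n,l}>0$, no earlier term was truncated. The left side is then at least $w_n+\sum_{i<l+8}s_{n,i}+\sum_{i\ge l+8}v_{k,i}$, which is again enough. ∎

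## Appendix B: Proof of Lemma 3

Set $q_{k,n}=0$ for files with $b_n=0$ and remove these files. For the others, put $\sigma_n=-\ln(1-ab_n)$ and $t_n=1/b_n$, so that $1\le t_1\le t_2\le\cdots$. Convexity and the inequality $-\ln(1-z)\le z/(1-z)$ give

$$\sigma_n\le gb_n,\qquad a/\sigma_n\ge t_n-a\ge t_n-1/e.\tag{15}$$

Build a flow network with the following arcs:

- from the source to node $n$, with capacity $\sigma_n$;
- from node $n$ to node $(k,n)$, with capacity $\gamma x_{k,n}$;
- from node $(k,n)$ to node $(k,n+1)$, with capacity $\mu\lambda_k/\sigma_n$. For the last file, this arc goes to the sink.

Suppose that a flow saturates all arcs leaving the source, and let $q_{k,n}$ be its value on the arc from $n$ to $(k,n)$. Then $q(\mathcal K,n)=\sigma_n$. The arc leaving $(k,n)$ carries $\sum_{i\le n}q_{k,i}\ge A_{k,n}$, so $q$ has the required properties. By the max-flow min-cut theorem, it suffices to show that every cut has capacity at least $\sum_n\sigma_n$.

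Fix a cut, and let $\mathcal B$ be the set of file nodes on the source side. Let $n_k$ be the largest $n$ with $(k,n)$ on the source side, or $0$ if there is none. Define

$$Q=\sum_{n\in\mathcal B}\ \sum_{k:n_k\ge n}x_{k,n},\qquad C=\sum_{k:n_k>0}\frac{\lambda_k}{\sigma_{n_k}}.$$

The capacity of the cut is at least

$$\sum_{n\notin\mathcal B}\sigma_n+\gamma\big(x(\mathcal K,\mathcal B)-Q\big)+\mu C.\tag{16}$$

For $z>1/e$, let

$$\mathcal B_z=\{n\in\mathcal B:t_n/e<z\le t_n\},\qquad\mathcal S_z=\{k:n_k>0,\ z\le t_{n_k}\}.$$

A pair $(k,n)$ counted in $Q$ belongs to $\mathcal S_z\times\mathcal B_z$ for all $z\in(t_n/e,t_n]$, and this interval has measure $1$ under $dz/z$. Let $h=(e-1)\rho\gamma/(\gamma-g)$. Using (8) with $\tau=hz$, we obtain

$$Q\le\int_{1/e}^\infty x(\mathcal S_z,\mathcal B_z)\frac{dz}z\le\nu(\mathcal B)+\frac{(e-1)\rho}h\,b(\mathcal B)+h\sum_{k:n_k>0}\lambda_k\Big(t_{n_k}-\frac1e\Big).$$

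Now use (15), together with $\gamma ha=\mu$ and $x(\mathcal K,\mathcal B)=\nu(\mathcal B)+b(\mathcal B)$. This gives

$$\gamma Q\le\gamma\nu(\mathcal B)+(\gamma-g)b(\mathcal B)+\mu C\le\gamma x(\mathcal K,\mathcal B)-\sigma(\mathcal B)+\mu C.$$

Hence (16) is at least $\sum_n\sigma_n$. ∎

## Appendix C: Proof of Theorem 2

Let $(x,0,\lambda)$ attain $R_0(\mathbf M)$, and fix any scheme with average rate $\bar R$. We show that $R_0(\mathbf M)\le2926\bar R$. The theorem then follows from Lemma 2.

*1) Decomposition.* Let $\mathcal U_n=\{k:p_{k,n}\ge\lambda_k/8\}$. The common ranking gives $\mathcal U_1\supseteq\mathcal U_2\supseteq\cdots$. Put

$$\Lambda_n=\lambda(\mathcal U_n),\qquad\beta_n=x(\mathcal U_n,n)\le\Lambda_n,\qquad r_n=b_n-\beta_n.$$

With the convention $0/0=0$, define

$$\hat x_{k,n}=\frac{\beta_n}{\Lambda_n}\lambda_k\mathbf 1[k\in\mathcal U_n],\qquad x'_{k,n}=x_{k,n}\mathbf 1[k\notin\mathcal U_n]\le\frac{\lambda_k}8.$$

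For all $\mathcal S$ and $\mathcal B$,

$$\hat x(\mathcal S,\mathcal B)\le\int_0^1\sum_{n\in\mathcal B:\ \Lambda_n\le\lambda(\mathcal S)/u}\beta_n\,du\le\int_0^12\sqrt{\frac{\rho_0|\mathcal B|\lambda(\mathcal S)}u}\,du=4\sqrt{\rho_0|\mathcal B|\lambda(\mathcal S)}.\tag{17}$$

The first step uses $\lambda(\mathcal S\cap\mathcal U_n)/\Lambda_n\le\min\{1,\lambda(\mathcal S)/\Lambda_n\}$. For the second, if $i$ is the smallest index in the sum, then the sum is at most $x(\mathcal U_i,\mathcal B)$, and Lemma 1 applies.

Call file $n$ *pinned* if $\beta_n>\Lambda_n/4$ and $\beta_n>r_n$. Let $\mathcal P$ be the set of pinned files, and let $\mathcal P_n=\mathcal P\cap\{1,\dots,n\}$. Since $\hat x(\mathcal U_n,\mathcal P_n)\ge|\mathcal P_n|\Lambda_n/4$, (17) yields

$$|\mathcal P_n|\Lambda_n\le256\rho_0<260.\tag{18}$$

From now on, order the files with the pinned files first, in their original order, followed by the others in nonincreasing order of $b_n$. The notation $W_{<n}$ refers to this order. Each set $\mathcal D_k=\{n\in\mathcal P:k\in\mathcal U_n\}$ is an initial segment of it. Define

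$$E_k=H(W_{\mathcal D_k}\mid Z_k),\qquad h_k=H(Z_k\mid W_{\mathcal D_k}),\qquad\Theta=\sum_k\lambda_kh_k.$$

We have $M_k\ge H(Z_k)=f(\mathcal D_k)-E_k+h_k$. Also, $\sum_k\lambda_kf(\mathcal D_k)=\sum_{n\in\mathcal P}\Lambda_nf_n\ge\sum_{n\in\mathcal P}\beta_nf_n$. Therefore

$$R_0(\mathbf M)\le\underbrace{\sum_{n\notin\mathcal P}b_nf_n}_{T_1}+\underbrace{\sum_{n\in\mathcal P}r_nf_n}_{T_2}+\underbrace{\sum_k\lambda_kE_k}_{T_3}-\Theta.\tag{19}$$

*2) Bound on $T_1$.* Set $\tilde x=0$ on the pinned files. For $n\notin\mathcal P$, set $\tilde x_{k,n}=\hat x_{k,n}+x'_{k,n}$ if $\beta_n\le\Lambda_n/4$. Otherwise $r_n\ge\beta_n>0$, and we set $\tilde x_{k,n}=(b_n/r_n)x'_{k,n}$. In both cases,

$$\tilde x(\mathcal K,n)=b_n,\qquad\tilde x_{k,n}\le\min\{\lambda_k/4,\,2p_{k,n}\}.$$

Moreover, $\tilde x\le\hat x+2x$. By (17) and Lemma 1, $(\tilde x,0,\lambda)$ is $16\rho_0$-spread.

Apply Lemma 3 to the unpinned files with $a=10^{-3}$ and $\gamma=5a/4$. Then $g\le1.001a$ and $\mu\le0.176a$, so $\gamma/4+\mu\le a/2$. The resulting array satisfies $q\le p$, and $q_{k,n}=0$ for $n\in\mathcal D_k$. Proposition 1 thus applies with the entropies $h_k$ and gives

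$$T_1\le1000\bar R+\Theta/2.\tag{20}$$

*3) Bound on $T_2$.* Let $\gamma=1/300$. Take $q=\gamma x'$ on the pinned files and $q=0$ elsewhere. Again, $q_{k,n}=0$ for $n\in\mathcal D_k$. For pinned $n$, we have $\sigma_n=\gamma r_n\le\gamma\min\{1,\Lambda_n\}$. Hence $1-e^{-\sigma_n}\ge\sigma_n/(1+\sigma_n)\ge r_n/301$.

We also have $q_{k,n}\le\gamma\lambda_k/8$, so (18) gives $\sigma_nA_{k,n}\le260\gamma^2\lambda_k/8$. Since $301(\gamma+260\gamma^2)/8<1/4$, Proposition 1 yields

$$T_2\le301\bar R+\Theta/4.\tag{21}$$

*4) Bound on $T_3$.* Let $\gamma=1/1300$. Take $q_{k,n}=\gamma\lambda_k\le p_{k,n}$ for $n\in\mathcal D_k$, and $q_{k,n}=0$ otherwise. For pinned $n$, let $\mathcal T_n$ be the set of marked users outside $\mathcal U_n$. These sets grow with $n$, and every user in $\mathcal T_n$ marks a file before $n$.

For $n\in\mathcal D_k$, consider the event that no user in $\mathcal U_n\setminus\{k\}$ marks a file in $\mathcal P_n$. By (18), it has probability at least $1-260\gamma=4/5$. Neither this event nor $\mathcal T_n$ depends on the mark of user $k$. If the event occurs and $k$ marks $n$, then $k$ is the only user marking $n$, and $\mathcal S_n=\mathcal T_n$. The term for $n$ in (14) is then

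$$H(W_n\mid W_{<n},Z_k)-I(W_n;Z_{\mathcal T_n}\mid W_{<n},Z_k).$$

The entropies in this expression sum to $E_k$ over $n\in\mathcal D_k$. Taking expectations, and dropping the event from the subtracted term, we get

$$\bar R\ge\frac45\gamma T_3-\gamma\sum_k\lambda_k\,\mathbb E\sum_{n\in\mathcal D_k}I(W_n;Z_{\mathcal T_n}\mid W_{<n},Z_k).\tag{22}$$

Expand the mutual information by the chain rule over the users in $\mathcal T_n$, in index order. A marked user $j$ appears only for $n\in\mathcal D_k\setminus\mathcal D_j$. By (13), its terms sum to at most $h_j$. User $j$ is marked with probability $\gamma\lambda_j|\mathcal D_j|$, so the subtracted term in (22) is at most

$$\gamma^2\sum_j\lambda_jh_j\,|\mathcal D_j|\,\lambda\big(\{k:\mathcal D_k\supsetneq\mathcal D_j\}\big).$$

The last set is empty if $\mathcal D_j=\mathcal P$. Otherwise it equals $\mathcal U_n$, where $n$ is the first pinned file outside $\mathcal D_j$, and $|\mathcal D_j|\le|\mathcal P_n|$. By (18), the subtracted term is at most $260\gamma^2\Theta=\gamma\Theta/5$. Thus

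$$T_3\le1625\bar R+\Theta/4.\tag{23}$$

Substituting (20), (21), and (23) into (19) cancels $\Theta$ and gives $R_0(\mathbf M)\le2926\bar R$. ∎

## Appendix D: Proof of Theorem 3

Let $(x,0,\lambda)$ attain $R_0(\mathbf M)$. Fix a scheme with uncoded placement in which user $k$ stores an amount $c_{k,n}$ of file $n$. Let $\mathcal E=\{(k,n):x_{k,n}>\lambda_k/2\}$ and $\gamma=1/78$.

*1) Splitting the multipliers.* For every $\tau>0$, there are nonnegative arrays with $\phi^\tau+\psi^\tau=x$ and

$$\phi^\tau(k,\mathcal N)\le\rho_0\tau\lambda_k,\qquad\psi^\tau(\mathcal K,n)\le1/\tau.\tag{24}$$

To see this, let each pair $(k,n)$ send its amount $x_{k,n}$ to user $k$ or to file $n$, with the capacities in (24). A set of pairs involving users $\mathcal S$ and files $\mathcal B$ has total amount at most $x(\mathcal S,\mathcal B)$. By (8) with $\rho_0\tau$ in place of $\tau$, this is at most the capacity of $\mathcal S$ and $\mathcal B$ together. The max-flow min-cut theorem gives the splitting. By (6), we may take $\phi^1=0$, and $\psi^\tau=0$ for $\tau>N$.

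For $i\ge1$, define entrywise

$$x^i=\max_{0\le j\le i}\phi^{4^j}-\max_{0\le j<i}\phi^{4^j}.$$

Then $x=\sum_{i\ge1}x^i$, and

$$x^i(k,\mathcal N)\le\rho_04^i\lambda_k\quad(i\ge1),\qquad\sum_{j>i}x^j(\mathcal K,n)\le4^{-i}\quad(i\ge0).\tag{25}$$

*2) Selecting the users.* Independently for each $k$, let user $k$ mark file $n$ at *stage* $i$ with probability $\gamma x^i_{k,n}$. Since $\gamma x\le p$, this can be done so that a user makes at most one mark, and only on its requested file. Order the marked users by stage, breaking ties by index. Apply the following deletion rules simultaneously.

- Delete every user whose file is also marked by another user.
- Suppose that user $j$, marked at stage $i'$, precedes user $k$, which marks file $n$ at stage $i$, and that $(j,n)\in\mathcal E$. Let $\tau=2^{i+i'-1}$. If $\psi^\tau_{j,n}\ge\lambda_j/4$, delete $k$. Otherwise $\phi^\tau_{j,n}\ge\lambda_j/4$, and we delete $j$.

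Condition on the mark of one user. The first rule deletes it with probability at most $\gamma$.

For fixed $n$ and $\tau$, the users with $\psi^\tau_{j,n}\ge\lambda_j/4$ have total $\lambda$-weight at most $4/\tau$, by (24). By (25), a user marked at stage $i$ is therefore deleted in the role of $k$ with probability at most

$$\sum_{i'\le i}\gamma\rho_04^{i'}\cdot\frac4{2^{i+i'-1}}\le16\gamma\rho_0.$$

For a marked user $j$ and fixed $\tau$, at most $4\rho_0\tau$ files have $\phi^\tau_{j,n}\ge\lambda_j/4$. A user marked at stage $i'$ is therefore deleted in the role of $j$ with probability at most

$$\sum_{i\ge i'}4\rho_02^{i+i'-1}\cdot\gamma4^{1-i}\le16\gamma\rho_0.$$

Thus, given its mark, a user survives with probability at least $1-34\gamma$.

*3) Counting bits.* Call a bit *fresh* if a surviving user $k$ marks its file, and neither $k$ nor any earlier survivor stores it. The survivors request distinct files. Apply (13) to $X_{\mathbf d}$, revealing their caches and files in their order. Since the placement is uncoded, this shows that $R_{\mathbf d}F$ is at least the number of fresh bits.

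Fix a bit of file $n$, let $\mathcal C$ be the set of users that store it, and put $u=x(\mathcal K\setminus\mathcal C,n)\le1$. Let $\mathcal C'=\{j\in\mathcal C:(j,n)\notin\mathcal E\}$. We claim that

$$\Pr[\text{the bit is fresh}]\ge\tfrac12\gamma(1-34\gamma)u-11\gamma^2\lambda(\mathcal C').\tag{26}$$

We may assume $u>0$. Let $i^*$ be the least integer with $4^{-i^*}\le u/2$, so that $4^{i^*}<8/u$. By (25),

$$u/2\le\sum_{k\notin\mathcal C}\ \sum_{i\le i^*}x^i_{k,n}\le u.$$

Suppose that a user $k\notin\mathcal C$ marks $n$ at a stage $i\le i^*$. If $k$ survives, the second deletion rule ensures that no earlier survivor $j$ has $(j,n)\in\mathcal E$. The bit is then fresh unless some user in $\mathcal C'$ is marked at a stage at most $i^*$. By (25), this has probability at most

$$\tfrac43\gamma\rho_04^{i^*}\lambda(\mathcal C')\le11\gamma\lambda(\mathcal C')/u.$$

At most one survivor marks $n$, so we may add the resulting probabilities over $(k,i)$. This proves (26).

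Since $1-34\gamma=44\gamma$, summing (26) over all bits gives

$$\bar R\ge22\gamma^2\Big(\sum_{k,n}x_{k,n}(f_n-c_{k,n})-\frac12\sum_{(k,n)\notin\mathcal E}\lambda_kc_{k,n}\Big).$$

Inside the parentheses, each $c_{k,n}$ is subtracted with a coefficient of at most $\lambda_k$. Since $\sum_nc_{k,n}\le M_k$, the expression in parentheses is at least $R_0(\mathbf M)$. Finally, $22\gamma^2>1/277$. ∎
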